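\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{An elementary classification of the octagonal H-planforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H-planforms are periodic patterns which bifurcate in equations invariant under the isometries of the hyperbolic plane. For the regular octagonal lattice, Chossat, Faye and Faugeras classified those given by the Equivariant Branching Lemma, using machine-generated tables of the characters and subgroups of a group of order 96. We give a short proof by hand which needs neither table. Ten of the thirteen irreducible representations come from the symmetries of a cube. The other three are given by a single formula in $\C^2$, and their planforms correspond to the two kinds of mirrors of a square. The proof also corrects one entry of the original list and supplies a missing one.
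\end{abstract}

\section{Introduction}

In the model of texture perception proposed by Chossat and Faugeras \cite{CF}, cortical activity is a function on the space of structure tensors, and its evolution commutes with the isometries of that space. Chossat, Faye and Faugeras \cite{CFF} reduced the search for periodic patterns in this model to a bifurcation problem on a compact quotient $\D/\Gamma$ of the Poincar\'e disc. Their main result \cite[Theorem 5]{CFF} concerns the octagonal lattice, whose quotient is the Bolza surface. For each irreducible representation of the isometry group $G^*$ of this surface, it lists the isotropy types with a one dimensional fixed-point subspace.

The proof in \cite{CFF} obtains from the software GAP the conjugacy classes of $G^*$, its $13\times13$ character table, and 39 classes of subgroups together with the distribution of their elements among the conjugacy classes. Absolute irreducibility is established by restriction to subgroups, and the trace formula is then run through the tables. Later studies of the spectrum of the Bolza surface \cite{Cook,FBP} also use GAP for the representations of $G^*$.

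Here we write down two actions of $G^*$, one in $\R^3$ and one in $\C^2$, which yield all its irreducible representations. We then look for the fixed lines directly, so that subgroups never have to be enumerated. The main point is that an element of $G^*$ acts in $\C^2$ as the scalar $-i$. As a result, up to conjugacy only two nontrivial complex linear elements can fix a nonzero vector, and the four dimensional problem becomes a planar one.

Several ingredients are known. The Bolza surface is classically a double cover of the sphere branched at the vertices of an octahedron \cite{Bolza}. The resulting octahedral quotient of its symmetry group appears in \cite{CFF,FBP}, and \cite{CFF} observes, after the classification, that the representations of dimension 2 and 3 factor through dihedral and octahedral groups. We take this observation as a starting point. Our scalar element is the lift of the antipodal map, which is used for another purpose in \cite{Oliveira}, and our $2\times2$ matrices generate classical groups of tetrahedral type (compare \cite{ST}). The bifurcation diagrams in dimension 4 are studied in \cite{FC}. That paper, like the general studies \cite{LM,PC} of subgroups of $SO(4)$, works with pairs of quaternions. The idea of locating axes inside fixed planes, on which a normalizer acts as a dihedral group, is used by Podvigina and Chossat \cite{PC}.

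The paper has two parts.
\begin{enumerate}
\item Section \ref{sec:bif} recalls why the classification of H-planforms is a question about fixed lines.
\item Section \ref{sec:oct} determines in turn the group $G^*$, its irreducible representations and the H-planforms (Theorem \ref{thm:main}).
\end{enumerate}

\section{Bifurcation of periodic patterns in $\D$}\label{sec:bif}

Consider an equation in $\D$ which is invariant under isometries and depends on a parameter $\mu$. Its restriction to $\Gamma$-periodic functions is an equation on $\D/\Gamma$, invariant under the finite isometry group $G^*$ of this surface. At a steady-state bifurcation from the zero solution, the Lyapunov--Schmidt method leaves an equation $f(v,\mu)=0$. Here $v$ lies in a finite dimensional real representation $V$ of $G^*$, the map $f:V\times\R\to V$ is smooth and equivariant, and $f(0,\mu)=0$.

\begin{definition}
An \emph{axis} of $V$ is a real line which is the fixed-point subspace $V^H$ of some subgroup $H$ of $G^*$. Its \emph{isotropy group} is the stabilizer of any of its nonzero vectors, and its \emph{isotropy type} is the conjugacy class of this group.
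\end{definition}

\begin{theorem}[Equivariant Branching Lemma \cite{GSS}]\label{thm:ebl}
Let $V$ be absolutely irreducible, meaning that its equivariant endomorphisms are real scalars, and write $\partial_vf(0,\mu)=a(\mu)I$. If $a(0)=0$ and $a'(0)\neq0$, then every axis carries a branch of nonzero solutions issuing from $(0,0)$.
\end{theorem}

These branches are the H-planforms to be classified. An axis is the fixed-point subspace of its own isotropy group, so two axes have the same isotropy type exactly when they lie in the same $G^*$-orbit. We must therefore find the orbits of axes in each irreducible representation.

\section{The octagonal lattice}\label{sec:oct}

\subsection{The symmetries of the lattice}

The octagonal lattice group $\Gamma$ is generated by the hyperbolic translation $g_0$ along the real axis whose length $\ell$ satisfies $\cosh(\ell/2)=1+\sqrt2$, and by the conjugates of $g_0$ under the rotations of angles $j\pi/4$ about the origin. The surface $\D/\Gamma$ is a regular octagon with opposite sides glued. It has genus 2 and area $4\pi$ \cite{BV}.

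Let $\tau$ be the triangle $PQR$ with angles $\pi/8$, $\pi/2$, $\pi/3$, where $P=0$, $Q$ is on the positive real axis and $R$ is above it. Its area is $\pi/24$. As in \cite[Section 4]{CFF}, let $\kappa,\kappa',\kappa''$ be the reflections in $PQ$, $PR$, $QR$, and put
\[
\rho=\kappa'\kappa,\qquad \sigma=\kappa''\kappa,\qquad \epsilon=\kappa''\kappa',\qquad
\hs=\epsilon\sigma\epsilon^{-1},\qquad \ts=\rho^2\sigma\rho^{-2}.
\]
We also put $\iota=(\epsilon\kappa)^3$. We shall see that $G^*$ is defined by the relations
\begin{equation}\label{eq:rel}
\kappa^2=\kappa'^2=\kappa''^2=\sigma^2=\epsilon^3=\rho^8=Id,\qquad \rho^4\ \text{is central}.
\end{equation}

These relations have a first solution $g\mapsto A_g$ in the group $W$ of the 48 signed permutation matrices of $\R^3$, the symmetry group of the cube. It is defined by the first row below, from which the other two rows follow:
\begin{equation}\label{eq:cube}
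\begin{aligned}
A_\kappa(x,y,z)&=(x,-y,z), & A_{\kappa'}(x,y,z)&=(y,x,z), & A_{\kappa''}(x,y,z)&=(z,y,x),\\
A_\rho(x,y,z)&=(-y,x,z), & A_\sigma(x,y,z)&=(z,-y,x), & A_\epsilon(x,y,z)&=(z,x,y),\\
A_{\hs}(x,y,z)&=(y,x,-z), & A_{\ts}(x,y,z)&=(-z,-y,-x), & A_\iota(x,y,z)&=(-x,-y,-z).
\end{aligned}
\end{equation}
A second solution consists of real linear isometries of $\C^2$.

\begin{lemma}\label{lem:C2}
Let $\omega\in\C$ satisfy $\omega^3=1$. The relations \eqref{eq:rel} hold if $\kappa''$ is complex conjugation in $\C^2$ and
\begin{equation}\label{eq:C2}
\kappa=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\epsilon=\omega M,\qquad \kappa'=\kappa''\epsilon,\qquad\text{where }
M=-\frac12\begin{pmatrix}1+i&i\sqrt2\\ i\sqrt2&1-i\end{pmatrix}.
\end{equation}
Moreover $\rho^4$ acts as the scalar $-1$ and $\iota$ as the scalar $-i$.
\end{lemma}
\begin{proof}
By the Cayley--Hamilton theorem, a matrix in $SU(2)$ has cube $I$ if its trace is $-1$, and square $-I$ if its trace is $0$. The matrix $M$ is a symmetric element of $SU(2)$ of trace $-1$, so $\overline M=M^{-1}$ and $M^3=I$. This gives $\kappa'^2=\epsilon^3=I$, while $\kappa^2=\kappa''^2=\sigma^2=I$ is clear. Next, $\rho^2=\overline M\kappa M\kappa\in SU(2)$ has trace $|M_{11}|^2+|M_{22}|^2-2|M_{12}|^2=0$, so $\rho^4=-I$. Finally $-iM\kappa\in SU(2)$ has trace $-1$, so $\iota=(M\kappa)^3=-iI$.
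\end{proof}

To identify $G^*$ we use two classical facts. First, the reflections in the sides of a spherical or hyperbolic triangle with angles $\pi/l,\pi/m,\pi/n$ generate a group with that triangle as fundamental domain. Its defining relations say that the reflections have order 2 and their pairwise products have orders $l,m,n$ \cite[Chapter 7]{Ratcliffe}. Second, a closed hyperbolic surface of genus 2 has at most $84$ orientation-preserving isometries (Hurwitz's bound \cite{FK}).

\begin{proposition}\label{prop:group}
The isometry group $G^*$ of $\D/\Gamma$ has order 96. It is generated by $\kappa,\kappa',\kappa''$ with defining relations \eqref{eq:rel}, and $A$ maps it onto $W$ with kernel $\{Id,\rho^4\}$.
\end{proposition}
\begin{proof}
Let $\widehat G$ be the abstract group defined by \eqref{eq:rel}. Adding the relation $\rho^4=Id$ gives the presentation of $W$ as the reflection group of the spherical triangle $0\le y\le x\le z$, whose angles are $\pi/4,\pi/2,\pi/3$. The central element $\rho^4$ has order exactly 2 by Lemma \ref{lem:C2}. Hence $|\widehat G|=96$.

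The reflection group $\Lambda$ of $\tau$ maps onto $\widehat G$. In the right triangle $\tau$ we have $\cosh PQ=\cos\frac\pi3/\sin\frac\pi8$, whence $\cosh(2PQ)=1+\sqrt2$ and $\ell=4PQ$. The product $\sigma\rho^4$ of the half-turns about $P$ and $Q$ is the translation by $2PQ$, so $g_0=(\sigma\rho^4)^2$. This element is trivial in $\widehat G$, and so are its conjugates by powers of $\rho$. Thus $\Gamma$ lies in the kernel of $\Lambda\to\widehat G$. It equals the kernel, because its index is the ratio of areas $4\pi/(\pi/24)=96$. Therefore $\widehat G=\Lambda/\Gamma$ is a subgroup of $G^*$, and $|G^*|\le2\cdot 84<2\cdot96$ forces equality.
\end{proof}

From now on all elements are taken in $G^*$, and $-g$ means $\rho^4g$. Since $A_\iota=-I$ we have $\iota^2=\pm Id$, and Lemma \ref{lem:C2} decides the sign. Using also $A_{\ts}=-A_{\kappa''}$ and $\kappa\rho\kappa=\rho^{-1}$, we obtain
\begin{equation}\label{eq:iota}
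\iota^2=-Id,\qquad \{g: A_g=\pm I\}=\gen{\iota},\qquad \ts=\pm\iota\kappa'',\qquad \rho^2\kappa\rho^{-2}=-\kappa .
\end{equation}

\subsection{The irreducible representations}

We denote representations by their characters, so that products stand for tensor products.
\begin{itemize}
\item $\chi_1$ is trivial, $\chi_2(g)$ is the sign of the permutation underlying $A_g$, $\chi_3(g)$ is the product of the nonzero entries of $A_g$, and $\chi_4(g)=\det A_g$.
\item $\chi_6$ is the action of the underlying permutation on the plane $x+y+z=0$, and $\chi_5=\chi_3\chi_6$.
\item $\chi_8$ is $A$ itself, and $\chi_7=\chi_4\chi_8$, $\chi_9=\chi_2\chi_8$, $\chi_{10}=\chi_3\chi_8$.
\item $\chi_{11},\chi_{12},\chi_{13}$ are the actions \eqref{eq:C2} in $\C^2=\R^4$ with $\omega=1$, $e^{2\pi i/3}$, $e^{-2\pi i/3}$ respectively.
\end{itemize}

\begin{proposition}\label{prop:irr}
These thirteen real representations are absolutely irreducible and pairwise inequivalent. Every irreducible representation of $G^*$ is equivalent to one of them.
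\end{proposition}
\begin{proof}
A linear map commuting with $\chi_6$ preserves three distinct mirrors in a plane, so it is scalar. One commuting with $\chi_8$ is diagonal because of the sign changes, and scalar because of $\epsilon$. A real linear map commuting with \eqref{eq:C2} is complex linear because of $\iota$, diagonal because of $\kappa$, real because of $\kappa''$, and scalar because of $\epsilon$. Multiplication by $\chi_2$, $\chi_3$ or $\chi_4$ does not change the commuting maps.

In each dimension up to 3, the traces of $\kappa$ and $\kappa'$ distinguish the representations. In dimension 4 the real trace of $\epsilon\kappa$ is $2\operatorname{Re}(-i\omega)=0,\sqrt3,-\sqrt3$ respectively. The list is complete because $4\cdot1^2+2\cdot2^2+4\cdot3^2+3\cdot4^2=96$.
\end{proof}

The same traces show that our numbering agrees with that of \cite{CFF}.

\subsection{The classification of the H-planforms}

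We keep the names given to subgroups in \cite{CFF}. Their generators are recalled in Table \ref{tab}, except for
\[
\wt C_{2\kappa}=\gen{\sigma,\kappa},\qquad \wt C'_{2\kappa}=\gen{\ts,\kappa},\qquad
\wt C_{3\kappa'}=\gen{\epsilon,\kappa'},\qquad \wt D_3=\gen{\epsilon,\ts}.
\]

\begin{theorem}\label{thm:main}
For each irreducible representation of $G^*$, the following is a complete list, without repetition, of the isotropy types of axes, and hence of the H-planforms given by Theorem \ref{thm:ebl}.
\begin{itemize}
\item $\chi_1$: $G^*$; \quad $\chi_2$: $G_{0\kappa}$; \quad $\chi_3$: $G_{0\kappa'}$; \quad $\chi_4$: $G$;
\item $\chi_5$: $\wt D_8$, $Q_{8\kappa'}$;
\item $\chi_6$: $\wt D_{8\kappa}$;
\item $\chi_7$: $C'_{8\kappa}$, $C'_{12}$, $C'_{4\kappa'}$;
\item $\chi_8$: $C_{8\kappa}$, $\wt C_{6\kappa'}$, $\wt D_{2\kappa}$;
\item $\chi_9$: $\wt D_{4\kappa}$, $\wt D_6$, $\wt D_{2\kappa}$;
\item $\chi_{10}$: $\wt D_{4\kappa'}$, $\wt D_{6\kappa'}$;
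\item $\chi_{11}$: $\wt C_{2\kappa}$, $\wt C'_{2\kappa}$;
\item $\chi_{12}$ and $\chi_{13}$: $\wt C_{2\kappa}$, $\wt C'_{2\kappa}$, $\wt C_{3\kappa'}$, $\wt D_3$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|c|}\hline
Representation & $v$ & Size of the orbit of $v$ & Isotropy group $H$ & Order of $A(H)$\\\hline
$\chi_1$ & $1$ & 1 & $G^*$ & $48$\\
$\chi_2$ & $1$ & 2 & $G_{0\kappa}=\gen{\rho^2,\epsilon,\kappa}$ & $2\cdot6\cdot2$\\
$\chi_3$ & $1$ & 2 & $G_{0\kappa'}=\gen{\rho^2,\epsilon,\kappa'}$ & $2\cdot6\cdot2$\\
$\chi_4$ & $1$ & 2 & $G=\gen{\rho,\epsilon}$ & $4\cdot6$\\\hline
$\chi_5$ & $(1,-1,0)$ & 6 & $\wt D_8=\gen{\rho,\hs}$ & $4\cdot2$\\
 & $(1,1,-2)$ & 6 & $Q_{8\kappa'}=\gen{\rho^2,\sigma\rho^2\sigma,\kappa'}$ & $2\cdot2\cdot2$\\\hline
$\chi_6$ & $(1,1,-2)$ & 3 & $\wt D_{8\kappa}=\gen{\rho,\hs,\kappa}$ & $4\cdot2\cdot2$\\\hline
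$\chi_7$ & $(0,1,0)$ & 6 & $C'_{8\kappa}=\gen{\rho^2\sigma,\kappa}$ & $4\cdot2$\\
 & $(-1,1,1)$ & 8 & $C'_{12}=\gen{\epsilon\kappa}$ & $6$\\
 & $(1,-1,0)$ & 12 & $C'_{4\kappa'}=\gen{\rho\hs\kappa,\kappa'}$ & $2\cdot2$\\\hline
$\chi_8$ & $(0,0,1)$ & 6 & $C_{8\kappa}=\gen{\rho,\kappa}$ & $4\cdot2$\\
 & $(1,1,1)$ & 8 & $\wt C_{6\kappa'}=\gen{-\epsilon,\kappa'}$ & $3\cdot2$\\
 & $(1,0,1)$ & 12 & $\wt D_{2\kappa}=\gen{-Id,\sigma,\kappa}$ & $1\cdot2\cdot2$\\\hline
$\chi_9$ & $(0,0,1)$ & 6 & $\wt D_{4\kappa}=\gen{\rho^2,\hs,\kappa}$ & $2\cdot2\cdot2$\\
 & $(1,1,1)$ & 8 & $\wt D_6=\gen{-\epsilon,\ts}$ & $3\cdot2$\\
 & $(1,0,-1)$ & 12 & $\wt D_{2\kappa}=\gen{-Id,\sigma,\kappa}$ & $1\cdot2\cdot2$\\\hline
$\chi_{10}$ & $(0,0,1)$ & 6 & $\wt D_{4\kappa'}=\gen{\rho^2,\hs,\kappa'}$ & $2\cdot2\cdot2$\\
 & $(1,1,1)$ & 4 & $\wt D_{6\kappa'}=\gen{-\epsilon,\ts,\kappa'}$ & $3\cdot2\cdot2$\\\hline
\end{tabular}
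\caption{One axis $\R v$ from each orbit, in dimensions 1 to 3. The factors in the last column show how the order of $A(H)$ grows as the generators are adjoined from left to right.}\label{tab}
\end{table}

\begin{proof}
\emph{Dimensions 1, 2 and 3.} In dimension 1 the only axis is the whole space.

In dimension 2 the axes are the mirrors of the reflections. The image of $\chi_6$ is the group of an equilateral triangle, which has one orbit of mirrors. In $\chi_5$ the elements $\kappa',\kappa''$ act as in $\chi_6$ and $\kappa$ acts as $-I$. The image is the group of a regular hexagon, which has two orbits of mirrors.

In dimension 3, a group whose fixed-point subspace is a line contains a nontrivial rotation about it, since otherwise it would be trivial or generated by one reflection. So the axes are the rotation axes. The images of $\chi_8$ and $\chi_9$ are $W$, because $w\mapsto\chi_2(w)w$ is an involution of $W$. For $\eta=\chi_3$ or $\chi_4$ we have $\eta(-I)=-1$, so $w\mapsto\eta(w)w$ projects $W$ onto $\ker\eta$. Thus the image of $\chi_7$ is the rotation group of the cube, and that of $\chi_{10}$ is the full group of an inscribed tetrahedron. The cube has three orbits of rotation axes, through its faces, vertices and edges. The tetrahedron retains the first two.

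This determines the orbits of axes, and Table \ref{tab} names their isotropy groups. In each row, \eqref{eq:cube} shows that the generators of $H$ fix $v$, and that $|A(H)|$ times the size of the orbit is 48. Hence $A(H)$ is the whole stabilizer of $v$ in $W$. Moreover $H$ contains the kernel $\{\pm Id\}$ of $A$. Indeed, in the three rows of $\chi_7$ the group $A(H)$ contains $-I$, so $H$ contains $(\pm\iota)^2=-Id$; in the other rows $H$ visibly contains $\rho^2$, $-\epsilon$ or $-Id$. Thus $H$ is the stabilizer of $v$ in $G^*$.

\medskip
\noindent\emph{Dimension 4.} In \eqref{eq:C2} the subgroup $L=\ker\chi_2$ acts by unitary maps, and the other elements of $G^*$ act antilinearly.

(i) \emph{An element $g\ne Id$ of $L$ which fixes a nonzero vector is conjugate to $\kappa$ or to $\epsilon$.} The permutation underlying $A_g$ is even. So, up to sign, $A_g$ is the identity, a coordinate reflection or a rotation of order 3 of the cube. By \eqref{eq:iota}, $g$ is therefore conjugate to $\iota^ks$ with $s\in\{Id,\kappa,\epsilon\}$. Since $\iota$ acts as $-i$, the number $i^k$ is an eigenvalue of $s$. As $\kappa^2=\epsilon^3=Id$, this leaves only $\iota^ks=\epsilon$ or $\pm\kappa$, and $-\kappa$ is conjugate to $\kappa$ by \eqref{eq:iota}.

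(ii) \emph{Every axis can be moved into the fixed-point subspace $E_t$ of $t=\kappa$ or $t=\epsilon$.} Let $v\neq0$. By (i) the group $L$ acts faithfully, so the stabilizer $L_v$ acts faithfully on the complex line orthogonal to $v$. It is therefore cyclic, and by (i) it is trivial or conjugate to $\gen\kappa$ or $\gen\epsilon$. If it is trivial, then the stabilizer of $v$ in $G^*$ is trivial or generated by an antilinear involution. Such an involution fixes a real plane, because multiplication by $i$ exchanges its two eigenspaces. In either case $\R v$ is not an axis, which proves the claim.

Now $E_\kappa$ is a complex line. The eigenvalues of $\epsilon$ are $\omega e^{\pm2\pi i/3}$, so $E_\epsilon$ is zero for $\chi_{11}$ and is a complex line for $\chi_{12}$ and $\chi_{13}$. Fix $t\in\{\kappa,\epsilon\}$ with $E_t\neq0$. Let $n\in\{2,3\}$ be its order, and let $N$ be the subgroup of $G^*$ which preserves $E_t$.

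(iii) \emph{$N$ acts on the real plane $E_t$ as the symmetry group of a square, with kernel $\gen t$.} An element fixing $E_t$ pointwise is complex linear. The kernel thus lies between $\gen t$ and a group $L_v$ of order at most 3, so it equals $\gen t$. In particular $N$ normalizes $\gen t$. The group $\gen\kappa$ has at least 6 conjugates, two above each coordinate reflection by \eqref{eq:iota}. The group $\gen\epsilon$ has at least 4, one for each diagonal of the cube. In both cases $|N|\le 8n$. On the other hand $N$ contains $\iota$, and it contains $\kappa''$ because $\kappa''t\kappa''=t^{-1}$. These act on $E_t$ as a quarter-turn and a reflection. They generate the 8 symmetries of a square, which therefore exhaust $N/\gen t$.

Since $G^*$ permutes complex lines, any element which sends a nonzero vector of $E_t$ into $E_t$ belongs to $N$. Stabilizers of vectors of $E_t$, and equivalence of real lines in $E_t$, can therefore be computed in $N$. By (iii), the axes in $E_t$ are the four mirrors of the square, and they form two orbits. These orbits are represented by the mirrors of $\kappa''$ and of $\ts=\pm\iota\kappa''$, whose isotropy groups are
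\[
\gen{t,\kappa''}\qquad\text{and}\qquad\gen{t,\ts}.
\]
For $t=\kappa$ these are $\wt C_{2\kappa}$ and $\wt C'_{2\kappa}$, of order 4. For $t=\epsilon$ they are $\wt C_{3\kappa'}$ and $\wt D_3$, of order 6. By (ii) there are no other types.
\end{proof}

Theorem \ref{thm:main} differs in two places from Theorem 5 of the arXiv version of \cite{CFF}.

\medskip
\noindent\emph{Remark 1:} For $\chi_7$ that list has $C_{4\kappa'}=\gen{\rho^2,\kappa'}$ where ours has $C'_{4\kappa'}$, presumably through the loss of a prime. The printed group fixes no nonzero vector: $\rho^2$ fixes only the $z$-axis, and $\kappa'$, acting as $-A_{\kappa'}$, reverses it.

\medskip
\noindent\emph{Remark 2:} For $\chi_9$ that list omits $\wt D_{2\kappa}$. The representations $\chi_8$ and $\chi_9$ have the same image $W$, so both have three orbits of axes.

\medskip
Both changes agree with the tables of \cite{CFF}. Applied to them, the trace formula gives the fixed-point dimensions $(3+3-2-4)/8=0$ for $C_{4\kappa'}$ and $(3+3+6-2-2)/8=1$ for $C'_{4\kappa'}$ in $\chi_7$, and $(3+3+2+2-2)/8=1$ for $\wt D_{2\kappa}$ in $\chi_9$.

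\section{Conclusion}

The two actions \eqref{eq:cube} and \eqref{eq:C2} determine the group $G^*$, its thirteen irreducible representations and their 28 orbits of axes. Each axis is a one dimensional representation, a mirror of a triangle, square or hexagon, or a rotation axis of a cube or tetrahedron. As in \cite{CFF}, the classification concerns the branches provided by the Equivariant Branching Lemma. Their stability, and the existence of further branches, depend on the nonlinear terms; for these questions see \cite{FC}.

\begin{thebibliography}{99}

\bibitem{BV}
N.L. Balazs and A. Voros.
\newblock Chaos on the pseudosphere.
\newblock {\em Physics Reports}, 143(3):109--240, 1986.

\bibitem{Bolza}
O. Bolza.
\newblock On binary sextics with linear transformations into themselves.
\newblock {\em Amer. J. Math.}, 10:47--70, 1887.

\bibitem{CF}
P. Chossat and O. Faugeras.
\newblock Hyperbolic planforms in relation to visual edges and textures perception.
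\newblock {\em PLoS Comput. Biol.}, 5(12):e1000625, 2009.

\bibitem{CFF}
P. Chossat, G. Faye, and O. Faugeras.
\newblock Bifurcation of hyperbolic planforms.
\newblock {\em J. Nonlinear Sci.}, 21, 2011. Statements and numbering are quoted from arXiv:1007.2492.

\bibitem{Cook}
J. Cook.
\newblock {\em Properties of eigenvalues on Riemann surfaces with large symmetry groups}.
\newblock PhD thesis, Loughborough University, 2018. arXiv:2108.11825.

\bibitem{FK}
H.M. Farkas and I. Kra.
\newblock {\em Riemann Surfaces}.
\newblock Springer, second edition, 1992.

\bibitem{FC}
G. Faye and P. Chossat.
\newblock Bifurcation diagrams and heteroclinic networks of octagonal H-planforms.
\newblock {\em J. Nonlinear Sci.}, 22, 2012.

\bibitem{FBP}
M. Fortier Bourque and B. Petri.
\newblock The Klein quartic maximizes the multiplicity of the first positive eigenvalue of the Laplacian.
\newblock arXiv:2111.14699, 2021.

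\bibitem{GSS}
M. Golubitsky, I. Stewart, and D.G. Schaeffer.
\newblock {\em Singularities and Groups in Bifurcation Theory}, volume II.
\newblock Springer, 1988.

\bibitem{LM}
R. Lauterbach and P. Matthews.
\newblock Do absolutely irreducible group actions have odd dimensional fixed point spaces?
\newblock arXiv:1011.3986, 2010.

\bibitem{Oliveira}
R. de Oliveira.
\newblock Is the most symmetric genus-two surface a thermal minimum? A certified answer from the Selberg trace formula.
\newblock arXiv:2612.09841, 2026.

\bibitem{PC}
O. Podvigina and P. Chossat.
\newblock Simple heteroclinic cycles in $\R^4$.
\newblock arXiv:1310.0298, 2013.

\bibitem{Ratcliffe}
J.G. Ratcliffe.
\newblock {\em Foundations of Hyperbolic Manifolds}.
\newblock Springer, second edition, 2006.

\bibitem{ST}
G.C. Shephard and J.A. Todd.
\newblock Finite unitary reflection groups.
\newblock {\em Canad. J. Math.}, 6:274--304, 1954.

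\end{thebibliography}
\end{document}
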